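\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmps}[thm]{Examples}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{On the degrees of exceptional unicuspidal plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BCG}, Bodn\'ar, Celoria, and Golla show that a complex plane curve of degree $d$ and genus $g\geq 1$ whose only singularity is an $(a,b)$-cusp satisfies $a+b=3d$, apart from finitely many exceptional triples $(d;a,b)$ in each genus. They ask about the growth of the largest exceptional degree $d_g$. We prove that $\limsup d_g/g^2=6+2\sqrt5$, while $d_g=g^{1+o(1)}$ outside a set of genera of density zero. We also prove that for exceptional curves with $a+b>3d$ the correct order of growth is linear. We then turn to genus one and answer a question of Borodzik, Liu, and Zemke \cite{BLZ} for complex curves: the triple $(27;10,73)$ is realized and the triple $(33;12,91)$ is not.
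\end{abstract}

\maketitle

\section{Introduction}

An irreducible curve $C\subset\CP^2$ is \textit{$(a,b)$-unicuspidal} if it has exactly one singular point and the link of that point is the torus knot $T(a,b)$, where $2\leq a<b$. If $C$ has degree $d$, we say that it has \textit{type} $(d;a,b)$. The geometric genus $g$ is then given by
\begin{align}\label{eq: genus}
2g=(d-1)(d-2)-(a-1)(b-1).
\end{align}
A basic problem is to decide which solutions of this equation come from curves. For $g=0$, this was done by Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez, and N\'emethi in \cite{FLMN2}.

In positive genus, much of the progress has come from correction terms of 3-manifolds with $b_1>0$. Extending work of Borodzik and Livingston \cite{BL}, both Borodzik, Hedden, and Livingston \cite{BHL} and Bodn\'ar, Celoria, and Golla \cite{BCG} use these invariants to constrain the semigroup of the cusp. Following \cite{BCG}, call a curve of type $(d;a,b)$ \textit{exceptional} if $a+b\neq 3d$. By \cite[Theorem 1.2]{BCG}, there are only finitely many exceptional types in each positive genus. Let $d_g$ be the largest degree of an exceptional curve of genus $g$.

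Bodn\'ar, Celoria, and Golla observe that their proof gives $d_g=O(g^2)$. Their examples are much smaller: the degree grows linearly in $g$ when $a+b<3d$, and like $\sqrt g$ when $a+b>3d$. In \cite[Question 8.21]{BCG}, they ask about the true behavior of $d_g$, both overall and for each sign of $a+b-3d$. This paper has two aims: (1) to answer this question, and (2) to decide the sporadic exceptional types in genus one.

For the first aim, we prove the following two theorems. Here $\phi_m$ is the $m$th Fibonacci number, with $\phi_1=\phi_2=1$.

\begin{thm*}[A]
\hspace{1em}
\begin{enumerate}
\item A curve of type $(d;a,b)$ and genus $g\geq2$ with $a+b<3d$ satisfies
\begin{align*}
d<(6+2\sqrt5)g^2+6g.
\end{align*}
\item Suppose $2g+1=\phi_m$, where $m\geq 7$ is coprime to $30$. Then there is a curve of type $(d;a,b)$ and genus $g$ with $a+b=3d-1$ and
\begin{align*}
d=2g\,\phi_{m+2}>(6+2\sqrt5)g^2+5g.
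\end{align*}
\end{enumerate}
\end{thm*}

The first curve in part (2) has genus $6$ and type $(408;156,1067)$.

\begin{thm*}[B]
\hspace{1em}
\begin{enumerate}
\item A curve of type $(d;a,b)$ and genus $g\geq1$ with $a+b>3d$ satisfies $d\leq 96g+145$.
\item For every $g\geq4$ with $g\equiv1\bmod 3$, there is such a curve with $d=2g+1$.
\end{enumerate}
\end{thm*}

\noindent Together, these determine the maximal growth of $d_g$, including the constant.

\begin{cor*}[C]
$\displaystyle\limsup_{g\to\infty}\frac{d_g}{g^2}=6+2\sqrt5$.
\end{cor*}

The limit does not exist, because large values of $d_g$ are rare.

\begin{thm*}[D]
For every $\epsilon>0$, the inequalities
\begin{align*}
2g+1\leq d_g\leq g(\log g)^{1+\epsilon}
\end{align*}
hold for all $g$ outside a set of natural density zero.
\end{thm*}

We now describe the second aim. By \cite[Theorem 9.1]{BHL}, an exceptional curve of genus one either has type $(3p;p,9p+1)$ with $2\leq p\leq10$, or has one of the seven sporadic types
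\begin{align}\label{eq: sporadic}
\begin{gathered}
(4;2,5),\quad(5;2,11),\quad(6;3,10),\quad(15;6,37),\\
(24;9,64),\quad(27;10,73),\quad(33;12,91).
\end{gathered}
\end{align}
Borodzik, Liu, and Zemke return to the last two types in \cite[Section 6]{BLZ}. They leave open whether these exist as complex curves, or even as smooth curves of algebraic type.

\begin{thm*}[E]
The first six types in \eqref{eq: sporadic} are realized by complex curves. In particular, there is a curve of type $(27;10,73)$. There is no complex curve of type $(33;12,91)$.
\end{thm*}

\begin{rem}
We claim no novelty for the four types of degree at most $15$; see, for example, the degree $15$ construction of Tono \cite{Tono}. Theorem (E) does not finish the classification in genus one, since we do not treat the types $(3p;p,9p+1)$. Our obstruction in degree $33$ is holomorphic, so it leaves the smooth version of that case open. We also make no attempt to optimize the constants in Theorem (B).
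\end{rem}

The ingredients of our upper bounds are known. We use the count of semigroup elements from \cite{FLMN1} in Fibonacci degrees, as in \cite{FLMN2}, \cite{BHL}, and \cite{BCG}. The resulting inequalities are those of the Fibonacci staircase of McDuff and Schlenk \cite{MS}. The new step is to use the defects in two consecutive inequalities, together with $3d-a-b$, as coordinates on the set of types. These coordinates identify the extremal types and allow us to count the nearly extremal ones. Our constructions use the Fibonacci curves of Kashiwara \cite{Kas} and Orevkov \cite{Ore}, and Orevkov's Cremona transformation associated to a nodal cubic.

\subsection{Organization of the paper.}
Section \ref{section: unicuspidal} recalls two restrictions on unicuspidal curves and a way of finding such curves in pencils. Section \ref{section: bounds} contains the upper bounds in Theorems (A) and (B) and the proof of Theorem (D). The curves of Theorem (A)(2) are constructed in section \ref{section: large}. Theorem (E) is proved in section \ref{section: genus one}.

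\section{Unicuspidal curves}\label{section: unicuspidal}

This section fixes notation and collects the general tools. We take the local theory of plane curve singularities as known (see \cite{Wall}).

\subsection{Notation/Conventions:}
\begin{itemize}
\item The \textit{order} of a function along a branch is its order of vanishing on the normalization of the branch. Near a given point, we regard homogeneous forms as functions by dehomogenizing.

\item For coprime $2\leq a<b$, an \textit{$(a,b)$-cusp} is a branch along which some pair of local coordinates have orders $a$ and $b$. Equivalently, its link is $T(a,b)$. The finite orders of functions along it form the semigroup generated by $a$ and $b$, and its conductor is $(a-1)(b-1)$.

\item For a curve of type $(d;a,b)$, we put $c=3d-a-b$ and $M=d^2-ab$. Then \eqref{eq: genus} reads
\begin{align}\label{eq: M}
M=2g-1+c.
\end{align}

\item We write $\tau=(1+\sqrt5)/2$, so that $4\tau^2=6+2\sqrt5$.

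\item Numbered references to \cite{BCG}, \cite{BHL}, and \cite{BLZ} follow the arXiv versions.
\end{itemize}

\subsection{Review of two inequalities}

\begin{lem}[{See \cite{FLMN1}}]\label{lem: count}
Let $C$ have type $(d;a,b)$ and let $0\leq j<d$. The non-zero forms of degree $j$ have exactly $\binom{j+2}{2}$ distinct orders along the cusp, and each order is at most $jd$. In particular, at least $\binom{j+2}{2}$ pairs of non-negative integers $(r,s)$ satisfy $ra+sb\leq jd$.
\end{lem}

\begin{proof}
No non-zero form of degree $j$ vanishes on $C$, so B\'ezout's theorem bounds every order by $jd$. By Gaussian elimination, a vector space of power series in one variable has as many distinct orders as its dimension.
\end{proof}

The second inequality comes from the logarithmic Bogomolov--Miyaoka--Yau inequality.

\begin{thm}[{See \cite{Miy}, \cite{Lan}}]\label{thm: BMY}
Let $V$ be a smooth complex projective surface and let $D\subset V$ be a reduced simple normal crossing divisor. If $K_V+D$ is linearly equivalent to an effective divisor, then $(K_V+D)^2\leq3\chi(V\setminus D)$, where $\chi$ is the topological Euler characteristic.
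\end{thm}

\begin{lem}[{Compare \cite{Ore}, \cite{BHL}}]\label{lem: BMY}
A curve of type $(d;a,b)$ and genus $g\geq1$ satisfies
\begin{align*}
a+b-3d\leq\lfloor b/a\rfloor+4g-1.
\end{align*}
\end{lem}

\begin{proof}
Let $V\to\CP^2$ be the minimal normal crossing resolution of the curve and let $D$ be its reduced total transform. Since $V$ is rational and $D$ contains a smooth curve of positive genus, $K_V+D$ has a non-zero section.

Let $H$ be the class of a line and $e_i$ the class of the total transform of the $i$th exceptional curve. At the $i$th center, let $m_i$ be the multiplicity of the strict transform and $\lambda_i$ the number of exceptional curves passing through it. Then
\begin{align*}
K_V=-3H+\sum e_i,\hspace{2em}K_V+D=(d-3)H+\sum(2-\lambda_i-m_i)e_i.
\end{align*}
The resolution follows the Euclidean algorithm for $(a,b)$. Thus $\sum m_i=a+b-1$. Moreover, $\lambda_1=0$, the next $\lfloor b/a\rfloor$ centers have $\lambda_i=1$, and the rest have $\lambda_i=2$. Hence
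\begin{align*}
K_V\cdot(K_V+D)=6+(a+b-3d)-\lfloor b/a\rfloor.
\end{align*}
The dual graph of $D$ is a tree, so $D\cdot(K_V+D)=2g-2$. Finally, $\chi(V\setminus D)=2g+1$. Substituting in Theorem \ref{thm: BMY} gives the result.
\end{proof}

\subsection{Unicuspidal curves in pencils}
Given local coordinates $(x,y)$, assign weight $a$ to $x$ and weight $b$ to $y$. The \textit{$(a,b)$-initial form} of a function is the sum of its terms of lowest weight.

\begin{lem}\label{lem: pencil}
Let $2\leq a<b$ be coprime and let $A$ and $B$ be forms of degree $d$ with no common factor. Suppose that:
\begin{enumerate}
\item in some local coordinates at a point $P$, the $(a,b)$-initial forms of $A$ and $B$ are non-zero multiples of $y^a$ and $x^b$, respectively;
\item at every other common zero, at least one of $A$ and $B$ has non-zero differential.
\end{enumerate}
Then, for general $\lambda$, the curve $A+\lambda B=0$ has type $(d;a,b)$.
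\end{lem}

\begin{proof}
For $\lambda\neq0$, the Newton polygon at $P$ is the segment joining $(b,0)$ to $(0,a)$. Since $a$ and $b$ are coprime, the germ is an $(a,b)$-cusp. A general member is smooth away from the base points by Bertini's theorem, and smooth at the finitely many other base points by (2). It is therefore locally irreducible everywhere, and hence irreducible.
\end{proof}

\begin{exmps}\label{ex: linear}
\hspace{1em}
\begin{enumerate}
\item Let $g\geq2$ and $d=2g+1$. Take $A=y^{d-2}(z^2-y^2)$, $B=x^d$, and $P=(0:0:1)$. We get an exceptional curve of type $(d;d-2,d)$ and genus $g$. Thus $d_g\geq2g+1$.

\item Let $m\geq3$ be odd. Take $A=(y^2z-x^3-z^3)^m$, $B=xz^{3m-1}$, and $P=(0:1:0)$. Use the local coordinates $x$ and $w=z-x^3-z^3$, with weights $m$ and $9m-2$. The initial form of $z$ is $x^3$, so those of $A$ and $B$ are $w^m$ and $x^{9m-2}$. The other base points are $(0:\pm1:1)$, where $dB\neq0$. We get a curve of type $(3m;m,9m-2)$. It has $2g=3m-1$ and $a+b-3d=m-2>0$. This proves Theorem (B)(2).
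\end{enumerate}
\end{exmps}

\section{Upper bounds on the degree}\label{section: bounds}

\subsection{Fibonacci inequalities}
Put $u_n=\phi_{2n-1}$, so that the sequence $u_{-1},u_0,u_1,\ldots$ begins $2,1,1,2,5,13,34$. We use the standard identities
\begin{align}\label{eq: fib}
u_{n-1}+u_{n+1}=3u_n,\hspace{1.5em}u_{n-1}u_{n+1}=u_n^2+1,\hspace{1.5em}u_n^2+u_{n+1}^2+1=3u_nu_{n+1}.
\end{align}
The first two imply that $u_{n-1}$ and $u_{n+1}$ are coprime. The third can be written as
\begin{align}\label{eq: tau}
(\tau^2u_n-u_{n+1})(u_{n+1}-\tau^{-2}u_n)=1,
\end{align}
so $u_{n+1}<\tau^2u_n$. The ratios $t_n=u_{n+1}/u_{n-1}$, for $n\geq0$, begin $\frac12,2,5,\frac{13}2$ and increase strictly to $\tau^4$.

\begin{lem}\label{lem: staircase}
Suppose a curve of type $(d;a,b)$ has $g\geq1$ and $c\geq1$. Then for every $n\geq1$,
\begin{align*}
\min\{au_{n+1},\,bu_{n-1}\}\leq du_n.
\end{align*}
\end{lem}

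\begin{proof}
Suppose both numbers exceed $du_n$. Multiplying gives $ab(u_n^2+1)>d^2u_n^2$, that is, $ab>Mu_n^2$. Since $M\geq1$ by \eqref{eq: M}, we get $u_n^2<ab<d^2$. So Lemma \ref{lem: count} applies with $j=u_n$.

Every non-negative pair with $ra+sb\leq du_n$ satisfies $r/u_{n+1}+s/u_{n-1}<1$. Since $u_{n-1}$ and $u_{n+1}$ are coprime, the number of pairs satisfying the latter inequality is
\begin{align*}
\frac{(u_{n-1}+1)(u_{n+1}+1)}{2}-1=\binom{u_n+2}{2}-1.
\end{align*}
This contradicts Lemma \ref{lem: count}.
\end{proof}

\subsection{Curves with $a+b<3d$}

\begin{prop}\label{prop: coordinates}
Suppose a curve of type $(d;a,b)$ has $g\geq2$, $c\geq1$, and $d>6g$. Then there is an $n\geq2$ such that, with $u=u_n$ and $v=u_{n+1}$, the integers
\begin{align*}
\alpha=du-av\hspace{2em}\text{and}\hspace{2em}\beta=dv-bu
\end{align*}
are non-negative and not both zero. Moreover:
\begin{enumerate}
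\item $uvc=d+u\alpha+v\beta$;
\item $d\alpha\leq uM$, $d\beta\leq vM$, and $d\leq vM$;
\item $uv(cd-3M)<d^2$;
\item $c<3(2g-1)$ and $M<8g$.
\end{enumerate}
\end{prop}

\begin{proof}
We first locate the ratio $b/a$. If $b/a>\tau^4$, then $(a+b)^2>9ab$, and so
\begin{align*}
9M>9d^2-(3d-c)^2=c(6d-c)>3cd.
\end{align*}
By \eqref{eq: M}, this gives $d<3(2g-1)/c+3\leq6g$, a contradiction.

If $b/a\leq2$, then Lemma \ref{lem: staircase} with $n=1$ gives $b\leq d$. The pair $(a,b)=(d-1,d)$ has genus zero, so $a\leq d-2$. Then \eqref{eq: genus} gives $2g\geq d-1$, again a contradiction.

Therefore $t_n\leq b/a\leq t_{n+1}$ for some $n\geq1$. Define $u,v,\alpha,\beta$ using this $n$. We have $av\leq bu_{n-1}$ and $bu\leq au_{n+2}$. Applying Lemma \ref{lem: staircase} to $n$ and to $n+1$ shows that $\alpha,\beta\geq0$. Direct substitution, together with the third identity in \eqref{eq: fib}, gives
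\begin{align}\label{eq: three}
uM=d\alpha+a\beta,\hspace{2em}vM=d\beta+b\alpha,\hspace{2em}uvc=d+u\alpha+v\beta.
\end{align}
Since $M>0$, the integers $\alpha$ and $\beta$ are not both zero. As $u<v$, statements (1) and (2) follow. They imply
\begin{align*}
uvcd\leq d^2+(u^2+v^2)M<d^2+3uvM,
\end{align*}
which is (3).

Next we rule out $n=1$. In that case $(u,v)=(1,2)$, and \eqref{eq: three} gives
\begin{align*}
4g-2=2M-2c=(2d-1)\alpha+2(a-1)\beta-d.
\end{align*}
If $\alpha\geq1$, then $d\leq4g-1$. If $\alpha=0$, then $d=2a$ and $4g=(d-2)(\beta-1)$, so $d\leq4g+2$. Both contradict $d>6g$.

Thus $u\geq2$. Since $d>12$, statements (3) and (2) give
\begin{align*}
c<\frac{d}{uv}+\frac{3M}{d}\leq\frac Mu+\frac{3M}{d}<\frac34M.
\end{align*}
Combining this with \eqref{eq: M} proves (4).
\end{proof}

\begin{proof}[Proof of Theorem (A)(1)]
We may assume $d>6g$. By Proposition \ref{prop: coordinates},
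\begin{align*}
uv(cd-3M)<d^2\leq v^2M^2<\tau^2uvM^2.
\end{align*}
Hence $d<f(c)$, where
\begin{align*}
f(t)=\frac{\tau^2(2g-1+t)^2+3(2g-1+t)}{t}.
\end{align*}
The function $f$ is convex for $t>0$, and $1\leq c<3(2g-1)$. Its values at the endpoints are
\begin{align*}
f(1)=4\tau^2g^2+6g\hspace{2em}\text{and}\hspace{2em}f(3(2g-1))=\tfrac{16}{3}\tau^2(2g-1)+4.
\end{align*}
The first is the larger, because $4g^2-\frac{16}{3}(2g-1)=\frac43(3g-2)(g-2)\geq0$. So $d<f(1)$.
\end{proof}

\subsection{Curves with $a+b>3d$}

\begin{proof}[Proof of Theorem (B)(1)]
A singular curve of positive genus has $d\geq4$. By Lemma \ref{lem: count}, at least ten pairs satisfy $ra+sb\leq3d$. Since $a+b>3d$, the only possible pair with $s\neq0$ is $(0,1)$. Hence $8a\leq3d$, and consequently
\begin{align*}
d^2-3ad+a^2\geq\frac{d^2}{64}.
\end{align*}
Put $k=a+b-3d$. Substituting $b=3d+k-a$ in \eqref{eq: M} gives
\begin{align*}
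d^2-3ad+a^2=2g-1+(a-1)k.
\end{align*}
By Lemma \ref{lem: BMY}, $ak\leq b+a(4g-1)$. The same substitution turns this into
\begin{align*}
(a-1)k\leq3d+a(4g-2)\leq3d+\tfrac34d(2g-1).
\end{align*}
These three displays give $d\leq96g+144+64(2g-1)/d$. If $d>96g$, the last term is less than $2$. In either case, $d\leq96g+145$.
\end{proof}

\subsection{Typical genera}

\begin{prop}\label{prop: density}
There is an absolute constant $\kappa$ with the following property. For all $K\geq200$ and $T\geq2$, the number of integers $2\leq g\leq T$ with $d_g>Kg$ is at most $\kappa T(\log T)/K$.
\end{prop}

\begin{proof}
Consider an exceptional curve with $2\leq g\leq T$ and $d>Kg$. By Theorem (B)(1) it has $c\geq1$, so Proposition \ref{prop: coordinates} applies. By part (1) of that proposition, the tuple $(n,\alpha,\beta,c)$ determines $d$. It then determines $a$, $b$, and $g$. So it suffices to count these tuples.

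Put $j=\alpha+\beta\geq1$. Since $v<3u$, parts (2) and (4) give
\begin{align*}
j<\frac{4uM}{d}<\frac{32u}{K}.
\end{align*}
Since $3M<24g<cd/2$, part (3) gives $u^2c<uvc<2d$. Therefore
\begin{align*}
cju<\frac{4u^2cM}{d}<8M<64T.
\end{align*}
In particular $u_n<64T$, which leaves $O(\log T)$ values of $n$. Fix $n$. For each $j$, there are $j+1\leq2j$ pairs $(\alpha,\beta)$ and at most $64T/(ju)$ values of $c$. The number of tuples with this $n$ is thus at most
\begin{align*}
\frac{32u}{K}\cdot\frac{128T}{u}=\frac{4096T}{K}.
\end{align*}
Summing over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem (D)]
The lower bound is Examples \ref{ex: linear}(1). For large $T$, put $K=(\frac12\log T)^{1+\epsilon}$. If $\sqrt T\leq g\leq T$ and the upper bound fails for $g$, then $d_g>Kg$. By Proposition \ref{prop: density}, this happens for $o(T)$ values of $g$.
\end{proof}

\section{Curves of large degree}\label{section: large}

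The proof of Theorem (A)(1) points to the types with $(\alpha,\beta,c)=(0,1,1)$. We now realize infinitely many of them.

\subsection{The Fibonacci curves}
Let $N$ denote both an irreducible nodal cubic and its equation. Let $P$ be the node, and choose local analytic coordinates at $P$ in which $N=xy$. We include a proof of the following known statement, since we need its exact local form.

\begin{prop}[{See \cite{Kas}, \cite{Ore}}]\label{prop: G}
For each $n\geq0$, there is an irreducible form $G_n$ of degree $u_n$ whose Newton polygon at $P$ is the segment joining $(u_{n+1},0)$ to $(0,u_{n-1})$. For $n\geq1$, the curves $G_{n-1}$ and $G_n$ meet only at $P$. The curves $G_{n-1}$ and $G_{n+1}$ meet at exactly one other point, where they are smooth and transverse.
\end{prop}

\begin{proof}
A germ with the stated polygon is a single branch, along which $x$ and $y$ have orders $u_{n-1}$ and $u_{n+1}$. Since the $t_n$ are strictly increasing, such germs have local intersection numbers
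\begin{align*}
(G_n\cdot N)_P=3u_n\hspace{2em}\text{and}\hspace{2em}(G_m\cdot G_n)_P=u_{m+1}u_{n-1}\quad\text{for }m<n.
\end{align*}
By B\'ezout's theorem, $G_n$ meets $N$ only at $P$. Every component of $G_n$ therefore passes through $P$, so $G_n$ is irreducible. The assertions about intersections follow from B\'ezout's theorem and $u_{n-1}u_{n+1}=u_n^2+1$.

It remains to construct forms with these degrees and polygons. Let $G_0$ and $G_1$ be the lines tangent to the branches $x=0$ and $y=0$, respectively. Suppose $G_{n-1}$ and $G_n$ are given. On the normalization of the curve $G_{n-1}$, the rational function $G_n^3/N^{u_n}$ has no zero or pole away from the single point over $P$. It is therefore a non-zero constant $\mu$, and
\begin{align*}
G_{n+1}=\frac{G_n^3-\mu N^{u_n}}{G_{n-1}}
\end{align*}
is a form of degree $3u_n-u_{n-1}=u_{n+1}$.

The point $(u_n,u_n)$ lies strictly below the polygon of $G_n^3$, because
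\begin{align*}
\frac{u_n}{3u_{n+1}}+\frac{u_n}{3u_{n-1}}=\frac{u_n^2}{u_n^2+1}<1.
\end{align*}
So the polygon of the numerator has vertices $(0,3u_{n-1})$, $(u_n,u_n)$, and $(3u_{n+1},0)$. Its first edge has width $u_n$ and height $u_{n-2}$, and its second has width $u_{n+2}$ and height $u_n$. Newton polygons add under multiplication, and the first edge is that of $G_{n-1}$. Hence the second is that of $G_{n+1}$.
\end{proof}

\begin{rem}\label{rem: initial}
Up to a non-zero scalar, the $(a,b)$-initial form of $G_n$ is $y^{u_{n-1}}$ if $b/a<t_n$, and is $x^{u_{n+1}}$ if $b/a>t_n$.
\end{rem}

\subsection{The extremal pencils}

\begin{proof}[Proof of Theorem (A)(2)]
Write $m=2n-1$, $u=u_n=\phi_m$, and $v=u_{n+1}=\phi_{m+2}$. Recall that $2\mid\phi_m$ if and only if $3\mid m$, and that $5\mid\phi_m$ if and only if $5\mid m$. Thus $u\geq13$ is coprime to $10$. Put
\begin{align*}
d=v(u-1),\hspace{2em}a=u(u-1),\hspace{2em}b=v(v-3)+u.
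\end{align*}
By \eqref{eq: fib}, we have $av=du$, $bu=dv-1$, and $a+b=3d-1$.

The equation $bu=dv-1$ shows that $b$ is coprime to $u-1$. Suppose a prime divides both $u$ and $b$. Modulo this prime, $v^2\equiv-1$ and $v(v-3)\equiv0$. Then $v\equiv3$ and the prime divides $10$, which is impossible. So $a$ and $b$ are coprime.

Next, we check that $t_n<b/a<t_{n+1}$. The second inequality holds because
\begin{align*}
au_{n+2}=(u-1)(v^2+1)=dv+u-1>bu.
\end{align*}
The first says that $bu_{n-1}>av$. After multiplying by $uv$, it becomes $(dv-1)(u^2+1)>dvu^2$, or $dv>u^2+1$. This holds since $dv=v^2(u-1)$.

Now consider the forms
\begin{align*}
A=G_{n+1}^{\,u-1}\hspace{2em}\text{and}\hspace{2em}B=G_n^{\,v-3}G_{n-1}.
\end{align*}
Both have degree $d$. By Remark \ref{rem: initial}, their initial forms are multiples of $y^a$ and $x^b$. By Proposition \ref{prop: G}, they have one common zero other than $P$. At that point $G_n\neq0$ and $G_{n-1}$ is smooth, so $dB\neq0$. Lemma \ref{lem: pencil} gives a curve of type $(d;a,b)$.

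This curve has $c=1$ and $uM=d^2u-a(dv-1)=a$. So $M=u-1$, and \eqref{eq: M} shows that its genus $g$ satisfies $2g+1=u$. In particular, $d=2gv$. Finally, $v>2u$, so \eqref{eq: tau} gives $\tau^2u-v<1/u$. Since $g\geq6$,
\begin{align*}
d>2g\tau^2(2g+1)-1>4\tau^2g^2+5g.
\end{align*}
\end{proof}

Corollary (C) now follows from Theorems (A) and (B)(1).

\section{Genus one examples}\label{section: genus one}

This section proves Theorem (E). For the three largest types, we use a nodal cubic to pass between two plane models of the same curve.

\subsection{Two contractions of one surface}

\begin{lem}\label{lem: contract}
Let $A_1,\ldots,A_k$ be a chain of smooth rational curves on a smooth surface, with self-intersections $-1,-2,\ldots,-2$. Let $\Lambda$ be a smooth germ transverse to $A_1$ at a point $q\notin A_2$. Suppose a branch at $q$ has intersection numbers $i$ with $A_1$ and $j$ with $\Lambda$. After the chain is contracted, $\Lambda$ is still smooth. The branch then has intersection number $j+ki$ with $\Lambda$, and $i$ with any smooth germ transverse to $\Lambda$.
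\end{lem}

\begin{proof}
The inverse of the contraction blows up $k$ successive points along the image of $\Lambda$. If this image is $y=0$ in local coordinates $(x,y)$, then $(x,y/x^k)$ are local coordinates at $q$. Their zero sets are $A_1$ and $\Lambda$.
\end{proof}

\begin{con}[{See \cite{Ore}}]\label{con: S}
Let $N$ be an irreducible nodal cubic with a chosen branch at the node. Let $\pi:S\to\CP^2$ blow up the node and the next six points along this branch. The exceptional curves $E_1,\ldots,E_7$ and the strict transform of $N$, which we again call $N$, form a cycle with
\begin{align*}
N+E_1+\cdots+E_7\sim-K_S,\hspace{2em}N^2=E_7^2=-1,\hspace{2em}E_1^2=\cdots=E_6^2=-2.
\end{align*}
Contracting the chain $N,E_1,\ldots,E_6$ gives a smooth rational surface of Picard number one. This defines a second morphism $\pi':S\to\CP^2$. The image $N'=\pi'(E_7)$ is again a nodal cubic. The morphism $\pi'$ blows up seven points along one branch at its node, with $N$ as the last exceptional curve.

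Let $H,e_1,\ldots,e_7$ be the usual basis of the Picard group associated to $\pi$. The pullback of a line under $\pi'$ is
\begin{align*}
H'=8H-3(e_1+\cdots+e_7).
\end{align*}
Indeed, this class has square $1$, meets $H$ positively, and is orthogonal to the contracted chain.
\end{con}

\subsection{The first six types}

\begin{prop}\label{prop: small}
The first five types in \eqref{eq: sporadic} are realized.
\end{prop}

\begin{proof}
Let $L$ be a general linear form. For the first four types, apply Lemma \ref{lem: pencil} to the respective pencils
\begin{align*}
G_2^2+\lambda G_1^2G_0L,\hspace{1.5em}G_3+\lambda G_2^2G_0,\hspace{1.5em}G_2^3+\lambda G_1^5L,\hspace{1.5em}G_3^3+\lambda G_2^7G_1.
\end{align*}
Remark \ref{rem: initial} gives the initial forms. By Proposition \ref{prop: G}, the second generator of each pencil has non-zero differential at every base point other than $P$.

For the fifth type, let $L$ instead be the tangent line to $N$ at a flex. A general cubic $N+\lambda L^3$ is smooth and meets $N$ only at the flex, with multiplicity $9$. Lift it to $S$ and apply $\pi'$. By Lemma \ref{lem: contract} with $(i,j,k)=(9,1,7)$, the image is a $(9,64)$-unicuspidal curve of genus one. Its degree is $24$ by \eqref{eq: genus}.
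\end{proof}

\begin{thm}\label{thm: 27}
There is a curve of type $(27;10,73)$.
\end{thm}

\begin{proof}
Let $N$ be the nodal cubic $xyz=x^3-2y^3$, parametrized by $(t:t^2:1-2t^3)$. Choose the branch $t=0$ at the node. Let $C_0$ be the cubic defined by
\begin{align*}
F=yz^2+(y^2-2xy-x^2)z+2x^3-x^2y+2xy^2-4y^3,
\end{align*}
and let $\ell$ be the line $z=4x-5y$.

The discriminant of $F$ with respect to $z$ is $(x-y)^4-8(x-y)y^3+8y^4$, which has no repeated factor. Hence $C_0$ has geometric genus one and is smooth. Expanding, we find
\begin{align*}
F(t,t^2,1-2t^3)&=2t^7(2t-1),\\
4t-5t^2-(1-2t^3)&=(t-1)^2(2t-1),\\
F(x,y,4x-5y)&=-2(x-2y)^3.
\end{align*}
Let $p=(1:1:-1)$ and $q=(2:1:3)$ be the points of $N$ with $t=1$ and $t=\frac12$. By the first identity, $C_0$ passes through the seven centers of Construction \ref{con: S}. On $S$, it is disjoint from $E_1,\ldots,E_6$ and meets $N$ only at $q$, transversally. By the second identity, $\ell$ is simply tangent to $N$ at $p$, crosses $N$ at $q$, and misses the node. By the third, $\ell$ meets $C_0$ only at $q$, with multiplicity $3$.

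Blow up $S$ at $p$ and at the next two points along $N$, creating curves $F_1,F_2,F_3$. Now $N^2=-4$, and $\ell,F_2,F_1$ is a chain with self-intersections $-1,-2,-2$. Both $N$ and $C_0$ meet this chain only at $q$. Contract the chain, and apply Lemma \ref{lem: contract} with $\Lambda=N$ and $(i,j,k)=(3,1,3)$. The image of $C_0$ has intersection number $10$ with $N$, and $3$ with a transverse germ.

After this contraction, $N$ is again a smooth $(-1)$-curve and the surface has Picard number $8$. Contracting $N,E_1,\ldots,E_6$ therefore gives $\CP^2$. By Lemma \ref{lem: contract} with $(i,j,k)=(10,3,7)$, the image of $C_0$ has a $(10,73)$-cusp. It is smooth elsewhere, because $C_0$ meets the contracted curves only at $q$. Its genus is one, so its degree is $27$ by \eqref{eq: genus}.
\end{proof}

\subsection{The type $(33;12,91)$}

\begin{thm}\label{thm: 33}
There is no curve of type $(33;12,91)$.
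\end{thm}

Suppose $C$ is such a curve. Let $\widetilde C$ be its normalization, which has genus one, and let $\infty\in\widetilde C$ be the point over the cusp. We reach a contradiction in three steps.

\subsubsection{Step 1}
We first find a nodal cubic adapted to the cusp. The semigroup generated by $12$ and $91$ has exactly ten elements up to $99$, namely $0,12,\ldots,96$ and $91$. By Lemma \ref{lem: count}, some cubic $N$ has order $96$ along the cusp. The same lemma shows that lines have order at most $24$ and conics have order at most $60$. So $N$ is irreducible.

A smooth germ through the singular point has order $12,24,\ldots,84$, or $91$. Of two transverse smooth germs, at least one has order $12$. It follows that a germ which is $y^2-x^3$ in some local coordinates has order $24$ or $36$. Therefore $N$ has a node at the singular point of $C$, and its two branches have orders $12$ and $84$.

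Choose local coordinates with $N=xy$, where $x$ has order $12$ and $y$ has order $84$. A smooth germ of order $91$ has an equation $y-\varphi(x)$, where $\varphi$ vanishes to order exactly $7$. Apply Construction \ref{con: S} to the branch $y=0$, and continue to write $C$ for the strict transform. In the chart $(x,y/x^7)$, we see that $C$ misses $E_1,\ldots,E_6$ and meets $E_7$ at a single point $q\notin N$. The local coordinates $x$ and $(y-\varphi(x))/x^7$ at $q$ have orders $12$ and $7$. Thus $C\subset S$ has a $(7,12)$-cusp at $q$ and no other singularity.

The class of $C$ is $33H-12\sum e_i=3H'-3K_S$. In particular, $C\cdot N=3$ and $C\cdot H'=12$. Let $D$ be the pullback of the divisor $N\subset S$ to $\widetilde C$. It is effective of degree $3$ and does not contain $\infty$.

\subsubsection{Step 2}
We next construct functions on $\widetilde C$ using the second plane model. We identify $q$ with its image under $\pi'$, which is a smooth point of $N'$. Let $L$ be the tangent line to $N'$ at $q$. By B\'ezout's theorem, $L$ misses the node of $N'$. Along $C$, the cubic $N'$ has order $12$ at $q$, while a function in the square of the maximal ideal has order at least $14$. So $L$ has order $12$, and its pullback to $\widetilde C$ is the divisor $12\infty$.

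The anticanonical cycle pulls back to $D+12\infty$. Hence $K_S+C\sim3H'-2K_S$ pulls back to $2D+60\infty$. The conductor of the $(7,12)$-cusp is $66$ and $K_{\widetilde C}$ is trivial, so adjunction gives
\begin{align}\label{eq: torsion}
2D\sim6\infty.
\end{align}

Choose affine coordinates $(r,s)$ on $\CP^2\setminus L$ so that the node of $N'$ is the origin and the line $r=0$ passes through $q$. On $\widetilde C$, the functions $r$ and $s$ have poles only at $\infty$, of orders $12-7=5$ and $12$. Since $N'$ is smooth at $q$ with tangent $L$ and is singular at the origin, its equation has the form
\begin{align*}
\nu=s^2+(c_1r+c_2r^2)s+c_3r^2+c_4r^3.
\end{align*}
Put $Y=s+\frac12(c_1r+c_2r^2)$, which also has a pole of order $12$. Then $\nu=Y^2-r^2\Delta(r)$, where $\deg\Delta\leq2$. The singularity is a node, so $\Delta(0)\neq0$. After rescaling $Y$ and $\nu$, we can write
\begin{align*}
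\Delta(r)=(1-\gamma r)^2-\delta r^2
\end{align*}
for constants $\gamma$ and $\delta$. Here $\delta\neq0$, because $N'$ is irreducible. Take the square root of $\Delta$ with value $1$ at $r=0$. Changing the sign of $Y$ if necessary, we may assume that $\pi'$ blows up along the branch $Y=r\sqrt\Delta$.

A neighborhood of $N\setminus E_1$ in $S$ has coordinates $r$ and $(Y-r\sqrt\Delta)/r^7$, whose zero sets are $N$ and $E_7$. The curve $C$ avoids both $E_1$ and $N\cap E_7$. Therefore, near each point of $D$, the function $r$ is a local equation of $D$ and
\begin{align}\label{eq: local}
Y=r\sqrt\Delta+r^7\cdot(\text{unit})=r(1-\gamma r)+O(r^3).
\end{align}
Since $C$ meets $E_7$ only at $q$, we conclude that
\begin{align*}
\Div(\nu)=8D-24\infty\hspace{2em}\text{and}\hspace{2em}\Div(r)=D+R-5\infty,
\end{align*}
where $R$ is effective of degree $2$ and is disjoint from $D$ and $\infty$.

By \eqref{eq: torsion}, there is a function $h$ with $\Div(h)=2D-6\infty$. Scale it so that $h^4=\nu$, and define
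\begin{align*}
\xi=\frac rh\hspace{2em}\text{and}\hspace{2em}\eta=\frac{Y-r(1-\gamma r)}{h^2}.
\end{align*}
Then $\Div(\xi)=R+\infty-D$. By \eqref{eq: local}, $\eta$ also belongs to $H^0(\widetilde C,\mathcal O(D))$. Comparing pole orders in $h^4=Y^2-r^2\Delta$ shows that $\eta(\infty)=\pm1$. Replacing $h$ by $ih$ if necessary, we may assume $\eta(\infty)=1$.

\subsubsection{Step 3}
The equation $h^4=\nu$ can be written as
\begin{align*}
h^4=\eta h^2\big(\eta h^2+2r(1-\gamma r)\big)+\delta r^4.
\end{align*}
Dividing by $h^4$ gives
\begin{align}\label{eq: key}
1-\eta^2+2\gamma\xi^2\eta-\delta\xi^4=\frac{2\xi\eta}{h}.
\end{align}

\noindent\underline{Case 1:} Suppose $1,\xi,\eta$ are linearly independent. Then they form a basis of $H^0(\widetilde C,\mathcal O(D))$. So $(\xi,\eta)$ embeds $\widetilde C\setminus D$ in $\C^2$ as the affine part of a smooth cubic. Its scheme-theoretic intersection with the line $\xi=0$ is $R+\infty$, which has length $3$. On the other hand, $1/h$ is regular on $\widetilde C\setminus D$, so \eqref{eq: key} shows that $\eta^2-1$ vanishes on this scheme. This is impossible, since $\eta^2-1$ defines a subscheme of the line of length $2$.

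\medskip
\noindent\underline{Case 2:} Suppose $1,\xi,\eta$ are linearly dependent. Since $\xi$ is non-constant, $\xi(\infty)=0$, and $\eta(\infty)=1$, we have $\eta=1+\lambda\xi$ for a constant $\lambda$. The left side of \eqref{eq: key} is then a polynomial in $\xi$ of degree exactly $4$, because $\delta\neq0$. As $\xi$ has a simple zero at $\infty$, the left side vanishes there to order at most $4$. But the right side vanishes there to order $7$.

\medskip
Both cases are impossible, which proves Theorem \ref{thm: 33}. Together with Proposition \ref{prop: small} and Theorem \ref{thm: 27}, this proves Theorem (E). \qed

\end{document}
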